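# Cost Automata, Safe Schemes, and Summaries of Calls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Barozzini, Clemente, Colcombet, and Parys that model checking of safe recursion schemes against alternating two-way B-automata is decidable. The proof imports only the classical theorems of Ramsey, McNaughton, and Büchi and Landweber. It assumes no result about cost automata and uses no infinitary lambda-calculus. We also give a direct derivation of the main application, the computability of downward closures of tree languages of safe schemes.

## 1. Introduction

A recursion scheme is a finite higher-order program that outputs a possibly infinite tree. Monadic second-order properties of this tree are decidable. Knapik, Niwiński, and Urzyczyn [12] proved this for *safe* schemes, and Ong [15] for all schemes.

**Unboundedness problems.** Alternating B-automata go beyond these properties by asking that some counters stay bounded. Barozzini, Clemente, Colcombet, and Parys [1] proved that one can decide whether such an automaton accepts the tree of a safe scheme. Later simplifications in this area treat parity automata without counters [16] or particular unboundedness properties [2]. We know of no other proof of the full theorem.

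The proof in [1] is an induction on the order of the scheme, and each step has two substantial parts. First, the scheme is put in normal form and replaced by one that generates lambda-terms, which a two-way automaton evaluates. This is justified in a long appendix on infinitary lambda-calculus. Second, the automaton is made one-way by a theorem of Blumensath, Colcombet, Kuperberg, Parys, and Vanden Boom [3]. That theorem carries the quantitative difficulty and is used as a black box. The base case is taken from [7].

**Contributions.** We keep the induction on the order, but pass through automata with *calls and returns* instead of two-way automata. Both parts then have short, complete proofs.

- To lower the order, we turn applications into calls and ground parameters into returns. No binders have to be represented, and correctness is a step-by-step simulation with three cases.
- To remove calls, we let one player announce how a call may end and let the other skip the call or enter it. This loses track of counter increments accumulated over many successive returns. We recover them from *links* between consecutive announcements. One direction of correctness is a maximum principle, and the other counts nodes of a binary tree.

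Several ideas are borrowed. The announcements come from Walukiewicz's solution of pushdown parity games [19], and Parys [16] uses similar ones for schemes. Checking paths through local summaries with a word automaton is familiar from two-way automata [18, 3]. Lemma 3.3 is our counterpart of the theorem of [3], and we do not claim its statement as new. The transformation of schemes is the classical encoding by projections and compositions [10, 9]. Lemma 3.6 is a case of the correspondence of Colcombet and Fijalkow [6]. Lexicographic scores are due to Colcombet and Löding [8], and the base case follows Bojańczyk [4]. We prove everything we use from these sources.

**Outline.** Section 2 fixes the definitions. Section 3 proves the main theorem. Section 4 applies it to downward closures, and Section 5 concludes.

## 2. Preliminaries

**Recursion schemes.** Types are built from $o$ using $\to$. The order of $o$ is $0$, and the order of $\alpha_1\to\dots\to\alpha_r\to o$ for $r\ge1$ is $1+\max_i\mathrm{ord}(\alpha_i)$. Letters come from a finite ranked alphabet containing a letter $\bot$ of rank $0$. A letter of rank $r$ has type $o^r\to o$. Terms of type $o$ are called *ground*.

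A *scheme* $\mathcal G$ has finitely many typed nonterminals, among them a ground initial nonterminal $X_0$. Each nonterminal has one rule $X\,z_1\dots z_r\to M$, where $M$ is a ground applicative term over letters, nonterminals, and the parameters $z_i$. The order of $\mathcal G$ is the largest order of a nonterminal. The scheme is *safe* if, whenever a term $K$ occurs as an argument in a right-hand side, all parameters in $K$ have order at least $\mathrm{ord}(K)$. Types need not be homogeneous.

The tree generated by a closed ground term is found by rewriting its head nonterminal repeatedly. If this reaches $a\,M_1\dots M_r$ for a letter $a$, the tree has root $a$ and subtrees generated by the $M_i$. If rewriting diverges, the tree is $\bot$. We write $\mathsf{BT}(\mathcal G)$ for the tree generated by $X_0$. The scheme is *productive* if divergence never occurs in the construction of $\mathsf{BT}(\mathcal G)$.

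**Alternating B-automata.** A *B-automaton* has finitely many states $q$, each with a priority $\mathit{pr}(q)$, an initial state, and a finite set $\Gamma$ of counters. For each state $q$ and letter $a$ it has a disjunction $\delta(q,a)$ of conjunctions of triples. A triple consists of a direction (parent, stay, or $i$-th child), an action in $\{\text{increment},\text{reset},\text{keep}\}^\Gamma$, and a new state.

A play on a tree starts at the root with all counters at zero. In each turn Eve picks a disjunct and Adam picks a triple in it, which is executed. At the root Eve must pick a disjunct that does not mention the parent, and such a disjunct is assumed to exist. The tree is *accepted* if, for some $n$, Eve has a strategy ensuring that no counter exceeds $n$ and that the largest priority seen infinitely often is even.

**Classical results.** Besides the finite Ramsey theorem for pairs, Section 3 uses two facts; see [17] for both.

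- *McNaughton [14].* Every nondeterministic parity automaton on infinite words can be effectively turned into an equivalent deterministic and complete one.
- *Büchi and Landweber [5].* In a game on a finite graph with an $\omega$-regular winning condition, one can decide whether Eve wins. If she does, she has a finite-memory winning strategy.

## 3. Model checking safe schemes against B-automata

**Theorem 3.1** ([1]). *It is decidable whether a given alternating two-way B-automaton accepts the tree generated by a given safe scheme.*

**Levels and colours.** In place of counter actions we use natural numbers called *levels*. The *cost* of a sequence of levels is the supremum, over odd $\ell$, of the number of occurrences of $\ell$ in a factor containing no level above $\ell$.

A *colour* is a pair (priority, level). We write $c\vee c'$ for the coordinatewise maximum and $\mathbf 0$ for $(0,0)$. The colour of a finite sequence of colours is its coordinatewise maximum, which is $\mathbf 0$ for the empty sequence. An infinite sequence of colours is *$n$-winning* if its levels have cost at most $n$ and it satisfies the *parity condition*: the largest priority seen infinitely often is even.

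Inserting finite runs of $\mathbf 0$ affects neither requirement. To *contract* a sequence is to cut it into finite nonempty blocks and replace each block by its colour. Contraction does not increase the cost, and does not change whether the parity condition holds.

**Call automata.** A *call automaton* has finitely many states, an initial state, a finite set $E$ of *exits*, and colours in $\{0,\dots,d\}^2$ for some $d\geq1$. A *target* consists of a new state and a direction, which is either "stay" or a child. For each state and letter the automaton has one instruction, of one of three kinds:

- a *choice* names a player and a nonempty set of pairs (colour, target);
- a *call* names an entry target and, for each exit, a continuation target;
- a *return* names an exit.

The automaton is *flat* if all its instructions are choices.

On a tree, the automaton defines a game whose *positions* are pairs (node, state). The game starts at the root, in the initial state, with an empty stack. At a choice, the named player picks a pair, and the play takes a step of that colour to that target. At a call, the position is pushed and the play moves to the entry target. At a return with exit $e$, a position is popped and the play moves from it to its continuation target for $e$. Call steps and return steps have colour $\mathbf 0$. Eve loses if a return is reached with an empty stack.

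The tree is *accepted* if for some $n$ Eve has an *$n$-winning strategy*, meaning that all plays compatible with it are infinite and have $n$-winning colour sequences.

The theorem rests on four lemmas, all effective.

**Lemma 3.2.** *For every B-automaton $\mathcal A$ and safe scheme $\mathcal G$ there are a call automaton $\mathcal C$ and a productive safe scheme $\mathcal G'$ such that $\mathcal A$ accepts $\mathsf{BT}(\mathcal G)$ if and only if $\mathcal C$ accepts $\mathsf{BT}(\mathcal G')$.*

**Lemma 3.3.** *For every call automaton there is a flat automaton accepting the same trees.*

**Lemma 3.4.** *For every flat automaton $\mathcal F$ and productive safe scheme $\mathcal G$ of order $m\ge1$ there are a call automaton $\mathcal C$ and a productive safe scheme $\mathcal G^\bullet$ of order $m-1$ such that $\mathcal F$ accepts $\mathsf{BT}(\mathcal G)$ if and only if $\mathcal C$ accepts $\mathsf{BT}(\mathcal G^\bullet)$.*

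**Lemma 3.5.** *It is decidable whether a flat automaton accepts the tree of a productive scheme of order $0$.*

To obtain Theorem 3.1, apply Lemmas 3.2 and 3.3. Then apply Lemmas 3.4 and 3.3 in turn until the order is $0$, and finish with Lemma 3.5. It remains to prove the lemmas.

### 3.1. From counters to levels

A *monitor* $\mathcal N$ is a finite nondeterministic word automaton with a level on each transition. For an infinite word $w$, let $\mathrm{cost}_{\mathcal N}(w)$ be the supremum of the costs of runs of $\mathcal N$ on finite prefixes of $w$.

**Lemma 3.6.** *For every monitor $\mathcal N$ one can compute a deterministic complete monitor $\mathcal D$ such that $\mathrm{cost}_{\mathcal N}$ and $\mathrm{cost}_{\mathcal D}$ are bounded on the same sets of words.*

*Proof.* Let $\mathrm{Odd}(\mathcal N)$ be the set of infinite words having a run in which the largest level seen infinitely often is odd. McNaughton's theorem gives $\mathcal D$ with $\mathrm{Odd}(\mathcal D)=\mathrm{Odd}(\mathcal N)$. It therefore suffices to show the following for any two monitors: if $\mathrm{Odd}(\mathcal N)\subseteq\mathrm{Odd}(\mathcal N')$, then for every $k\geq1$ there is $n$ such that $\mathrm{cost}_{\mathcal N}(w)\ge n$ implies $\mathrm{cost}_{\mathcal N'}(w)\ge k$.

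The *profile* of a nonempty word is the set of triples $(s,j,s')$ such that $\mathcal N'$ can read the word from $s$ to $s'$ with largest level $j$. The profiles of two words determine the profile of their concatenation.

Take a run of $\mathcal N$ on a prefix of $w$ with a factor containing $n$ occurrences of an odd level $\ell$ and no larger level. Cut just before each of these occurrences. Label each pair of cuts by the state of the run at the earlier cut and the profile of the word between them. For large $n$, Ramsey's theorem gives $k+2$ cuts all of whose pairs have the same label. They delimit a prefix $u\,v_0v_1\dots v_k$ of $w$. All the $v_i$ have the same profile $P$. So does $v_0v_1$, and hence so does every positive power of $v_0$.

The run loops on $v_0$ with largest level $\ell$, so $uv_0^\omega\in\mathrm{Odd}(\mathcal N)\subseteq\mathrm{Odd}(\mathcal N')$. Thus, for some $i,i'\ge1$, the monitor $\mathcal N'$ can reach a state $s$ on $uv_0^i$ and loop from $s$ to $s$ on $v_0^{i'}$ with an odd largest level $j$. By equality of profiles, $s$ is reachable on $uv_0$, and $(s,j,s)\in P$. Looping in this way on each of $v_1,\dots,v_k$ gives a run of cost at least $k$. ∎

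Suppose that Eve's goal in some game is to satisfy a parity condition and keep $\mathrm{cost}_{\mathcal N}$ bounded. We may then run $\mathcal D$ alongside the play and bound the cost of its levels instead. Indeed, $\mathcal D$ adds no choices, and the lemma applies to the set of plays compatible with any strategy.

*Proof of Lemma 3.2.* Take the monitor with one initial state per counter, which stays in its state and outputs level $0$, $1$, or $2$ when its counter is kept, incremented, or reset, respectively. Its cost is the supremum of the counter values. By Lemma 3.6 we may thus assume that the triples of $\mathcal A$ carry levels instead of actions.

Let $\mathcal G'$ have the rule $X\,\vec z\to\mathsf{step}\,M$ for each rule $X\,\vec z\to M$ of $\mathcal G$, where $\mathsf{step}$ is a fresh unary letter. This scheme is safe and productive. Its tree is $\mathsf{BT}(\mathcal G)$ with finite chains of $\mathsf{step}$ inserted, and with an infinite chain in place of each $\bot$ caused by divergence.

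The exits of $\mathcal C$ are the states of $\mathcal A$. In state $q$ at a letter $a\ne\mathsf{step}$, the automaton simulates $\delta(q,a)$ using auxiliary states. Eve picks a disjunct, with colour $\mathbf 0$. Adam picks a triple, with priority $\mathit{pr}(q)+2$ and the level of the triple. Let $q'$ be the state of this triple.

- Staying in place just changes the state to $q'$.
- Going to a child is a call entering that child in state $q'$. Its continuation for an exit $q''$ is to stay, in state $q''$.
- Going to the parent is a return with exit $q'$.

The stack thus holds the ancestors of the current node of $\mathsf{BT}(\mathcal G)$. A disjunct forbidden at the root is now losing for Eve.

In state $q$ at $\mathsf{step}$, Eve may move to the child in state $q$, with colour $(1,0)$. Alternatively, she may assert that the chain is infinite. Adam then either agrees, and $\delta(q,\bot)$ is simulated at the current node, or he checks. A check follows the chain with colour $\mathbf 0$, and loops with colour $(1,0)$ if it meets another letter. Eve loses by making a false assertion, and also by descending forever without making one. Adam gains nothing by checking a true assertion. Hence the two games are equivalent. ∎

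*Proof of Lemma 3.5.* Every subtree is generated by $X_0$ or by a subterm of a right-hand side. The game is therefore the unfolding of a computable finite game. On this finite game, consider the $\omega$-regular condition that the largest priority and the largest level seen infinitely often are both even. We show that Eve wins for this condition exactly when the tree is accepted.

An $n$-winning strategy satisfies the condition. Conversely, if Eve wins for the condition, she does so with finite memory. Let $n$ be the number of pairs (position, memory state). Suppose a compatible play has a factor with more than $n$ occurrences of an odd level and no larger level. Two of these occurrences start from the same pair, and Adam wins by repeating the cycle between them forever, a contradiction. So the strategy is $n$-winning. ∎

### 3.2. Lowering the order

*Proof of Lemma 3.4.* Call a term *pure* if it contains no letter and no ground subterm. We first arrange that every argument of positive order in a right-hand side is pure.

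Let $K$ be an impure argument of positive order, and let $\vec y$ list the parameters in it. By safety, these have positive order. Replace $K$ by the pure term $H\,\vec y$, where $H$ is a fresh nonterminal with rule $H\,\vec y\,\vec z\to K\,\vec z$. This merely gives $K$ a name, so the generated tree and productivity are preserved. Safety is preserved because $H\,\vec y$ has the same type and parameters as $K$. The order is preserved because $K$ and $\vec y$ have orders below $m$. The number of impure arguments of positive order decreases, so the process terminates.

Name the ground parameters of each rule $x_1,x_2,\dots$ from left to right. Write $h\langle\vec K;\vec M\rangle$ for the ground term in which $h$ is applied to arguments $\vec K$ of positive order and ground arguments $\vec M$, interleaved as the type of $h$ dictates. Here $h$ is a nonterminal or a parameter of positive order.

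For $\alpha=\alpha_1\to\dots\to\alpha_r\to o$, obtain $\alpha^\bullet$ by deleting each $\alpha_i$ equal to $o$ and replacing every other $\alpha_i$ by $\alpha_i^\bullet$. This lowers every positive order by one. Retype the nonterminals and the parameters of positive order in this way. A pure term of type $\alpha$ is then also a term of type $\alpha^\bullet$. Using fresh letters $\mathsf{ret}_i$ of rank $0$ and $\mathsf{call}_k$ of rank $k+1$, translate ground terms by

$$
\begin{aligned}
x_i^\bullet&=\mathsf{ret}_i,\\
(a\,M_1\dots M_r)^\bullet&=a\,M_1^\bullet\dots M_r^\bullet,\\
h\langle\vec K;M_1,\dots,M_k\rangle^\bullet&=\mathsf{call}_k\,(h\,\vec K)\,M_1^\bullet\dots M_k^\bullet .
\end{aligned}
$$

The scheme $\mathcal G^\bullet$ has the rule $X\,\vec y\to N^\bullet$ for each rule $X\langle\vec y;\vec x\rangle\to N$. It has order $m-1$, and it is productive because every right-hand side starts with a letter. It is safe because its arguments of positive order are pure arguments of $\mathcal G$, in which all orders have dropped by one.

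Substituting a pure term for a head $h$ adds no ground argument. Hence, for pure $\vec K$,

$$
(N[\vec K/\vec y])^\bullet=N^\bullet[\vec K/\vec y].\tag{1}
$$

The automaton $\mathcal C$ behaves like $\mathcal F$ on the old letters. In state $q$ at $\mathsf{ret}_i$, it returns with exit $(i,q)$. In state $q$ at $\mathsf{call}_k$, it calls the first child in state $q$. The continuation for an exit $(i,q')$ is child $i+1$ in state $q'$ if $i\le k$, and is arbitrary otherwise.

We maintain the following description of a play of $\mathcal C$. The current subtree is generated by some $M^\bullet$, where $M$ has no parameters of positive order. Each stack entry is generated by a term $\mathsf{call}_k\,(\cdots)\,M_1^\bullet\dots M_k^\bullet$ and determines the substitution $[\vec M/\vec x]$. List these substitutions as $\theta_1,\dots,\theta_j$ from the top. Then $\theta_1$ is defined on the parameters of $M$, each further substitution is defined on the parameters introduced by the previous one, and $M\theta_1\cdots\theta_j$ is closed. We say that this closed term is *represented*.

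Initially $M$ is the right-hand side for $X_0$ and the stack is empty. There are three cases.

1. If $M=a\,\vec M$, the represented term starts with $a$, and $\mathcal C$ moves exactly as $\mathcal F$ does on that term.
2. If $M=x_i$, then $\mathcal C$ pops $\theta_1$ and replaces $M$ by $x_i\theta_1$. The represented term does not change.
3. If $M=X\langle\vec K;\vec M\rangle$, with rule $X\langle\vec y;\vec x\rangle\to N$, then $\mathcal C$ pushes $[\vec M/\vec x]$ and moves to the subtree generated by $X\,\vec K$. By (1), this subtree is generated by $(N[\vec K/\vec y])^\bullet$. As the terms $\vec K$ are closed, the represented term undergoes exactly one rewriting step of $\mathcal G$.

Since $\mathcal G$ is productive, only finitely many calls, and hence finitely many returns, occur before case 1 arises again. The two games therefore coincide up to finite runs of forced steps of colour $\mathbf 0$. ∎

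### 3.3. Removing calls

Fix a call automaton and a tree, and refer to their game as the *call game*. We replace it by a game without a stack.

**The summary game.** An *outcome* is a pair $x=(e,c)$ of an exit and a colour. It describes a way for the current call to end: with exit $e$, after further steps whose overall colour is $c$. The level of $x$ is the level of $c$, and we put $c'\vee x=(e,c'\vee c)$. A *claim* is a set of outcomes.

The summary game is played in rounds on pairs $(v,C)$ of a position and a claim. It starts from the initial position and the empty claim.

- If $v$ is a choice, its owner picks a step, say of colour $c$ to $v'$. The round has colour $c$ and leads to $(v',\{y: c\vee y\in C\})$.
- Suppose $v$ is a call, with entry position $v'$ and continuation positions $v_e$. Eve announces a claim $D$ and, for each $x=(e,c)\in D$, a claim $C_x$ such that $c\vee y\in C$ for all $y\in C_x$. Adam then has two options. He may *enter*: the round has colour $\mathbf 0$ and leads to $(v',D)$. Or he may *skip* with some $x=(e,c)\in D$: the round has colour $c$ and leads to $(v_e,C_x)$.
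- If $v$ is a return with exit $e$, the game stays there forever. These rounds have colour $\mathbf 0$ if $(e,\mathbf 0)\in C$, and the losing colour $(1,0)$ otherwise.

Rounds also carry *links*, which lead from the old claim to the new one and are labelled by levels. A choice or skipping round of colour $c$ with new claim $C'$ has the links

$$c\vee y\xrightarrow{\ 0\ }y\qquad\text{for } y\in C'.$$

An entering round has the links

$$c\vee y\xrightarrow{\ \text{level of }y\ }x\qquad\text{for } x=(e,c)\in D,\ y\in C_x.$$

Return rounds have no links. A *trace* is the sequence of levels along a path of links taken from consecutive rounds. A summary play is *$n$-winning* if its colour sequence is $n$-winning and all its traces have cost at most $n$.

**Example 3.7.** Consider a procedure in which Adam either returns at once, or calls the procedure recursively, takes a step of level $1$, and returns. All other colours are $\mathbf 0$. The main program calls the procedure and then idles. The cost is unbounded, because Adam can nest many calls and then unwind them. Yet if Eve announces the true outcomes, the colours of a summary play contain level $1$ at most twice. The links detect the problem: entering $k$ nested recursive calls creates a trace of cost $k$.

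**Lemma 3.8.** *If Eve has an $n$-winning strategy in the call game, then she has an $(n+1)^d$-winning strategy in the summary game.*

**Lemma 3.9.** *If Eve has an $n$-winning strategy in the summary game, then she has a $2^{2n+3}$-winning strategy in the call game.*

We first deduce Lemma 3.3 from these two statements.

*Proof of Lemma 3.3.* There are finitely many claims and announcements, so a flat automaton can keep them in its state and play the summary game. Eve's announcement is an extra step of colour $\mathbf 0$. Consider a monitor that reads the colour and the links of each round. It either copies the levels of the colours, or waits with level $0$ and then follows links. Its cost is at most $n$ exactly when the colour sequence and all traces have cost at most $n$. Lemma 3.6 replaces it by a deterministic monitor. The flat automaton runs this monitor in its state and uses its levels as its own. ∎

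*Proof of Lemma 3.8.* Fix an $n$-winning strategy. By a *history* we mean a finite prefix of a play compatible with it. A *completion* of a history $\rho$ is a possibly empty sequence of steps $\gamma$ such that $\rho\gamma$ is a history, the calls and returns within $\gamma$ match each other, and $\rho\gamma$ ends at a return position. The outcome of $\gamma$ consists of the exit of that position and the colour of $\gamma$. Let $\mathrm{Out}(\rho)$ be the set of outcomes of completions of $\rho$.

The *score* of $\rho$ is a vector with one entry for each odd $\ell\le d$, listed from the largest $\ell$ down. This entry counts the occurrences of level $\ell$ in the longest suffix of $\rho$ with no larger level. Entries are at most $n$, so there are at most $(n+1)^d$ scores. Order them lexicographically, and put

$$h(\rho,x)=\max\{\mathrm{score}(\rho\gamma):\gamma\text{ is a completion of }\rho\text{ with outcome }x\},$$

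where the maximum of the empty set is the zero vector.

*The strategy.* At $(v,C)$, Eve keeps a history $\rho$ that ends in $v$ and satisfies $\mathrm{Out}(\rho)\subseteq C$. The empty history qualifies initially, because a winning strategy never reaches a return with an empty stack. In a choice round she appends the chosen step to $\rho$, following the fixed strategy if the choice is hers.

At a call, let $\rho'$ be $\rho$ followed by the call step. Eve announces $D=\mathrm{Out}(\rho')$. For each $x=(e,c)\in D$ she selects a completion of $\rho'$ with outcome $x$ that *attains the maximum* $h(\rho',x)$. Let $\rho_x$ be $\rho'$ followed by this completion and the return step. She announces $C_x=\mathrm{Out}(\rho_x)$. This is legal, since a completion of $\rho_x$ with outcome $y$ yields a completion of $\rho$ with outcome $c\vee y$. Her new history is $\rho'$ if Adam enters, and $\rho_x$ if he skips with $x$.

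At a return with exit $e$, the empty completion shows that $(e,\mathbf 0)\in C$. The colour sequence of the summary play is thus a contraction of that of a compatible play, or of a history padded with $\mathbf 0$. In both cases it is $n$-winning.

*The traces.* Fix an odd $\ell$. Let $\mathrm{score}_\ell$ and $h_\ell$ be obtained by dropping the entries for levels below $\ell$. Dropping them is monotone for the lexicographic order. Appending steps with largest level $j\le\ell$ to a history does not decrease $\mathrm{score}_\ell$, and increases it if $j=\ell$.

Consider a link $z\xrightarrow{j}z'$ with $j\le\ell$, in a round that changes the history from $\rho$ to $\rho^+$. We claim that

$$h_\ell(\rho,z)\ge h_\ell(\rho^+,z'),\quad\text{with strict inequality if }j=\ell.\tag{2}$$

In a choice or skipping round we have $j=0$. Every completion of $\rho^+$ with outcome $z'$ yields a completion of $\rho$ with outcome $z$ and the same total history, which gives (2). In an entering round we have $\rho^+=\rho'$, $z'=x=(e,c)$, and $z=c\vee y$ for some $y\in\mathrm{Out}(\rho_x)$ of level $j$. Take a completion $\gamma$ of $\rho_x$ with outcome $y$. Then

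$$h_\ell(\rho,z)\ \ge\ \mathrm{score}_\ell(\rho_x\gamma)\ \ge\ \mathrm{score}_\ell(\rho_x)\ =\ h_\ell(\rho',x),$$

and the second inequality is strict if $j=\ell$. This proves (2).

By (2), a factor of a trace with no level above $\ell$ contains fewer than $(n+1)^d$ occurrences of $\ell$. ∎

*Proof of Lemma 3.9.* Fix an $n$-winning strategy $\sigma$ in the summary game. In a play of the call game, let step $t$ lead from time $t$ to time $t+1$. Let $\mathrm{end}(t)$ be the first time $u\ge t$ at which the play is at a return position with the same stack height as at time $t$, or $\infty$ if there is none. When $\mathrm{end}(t)$ is finite, let $\mathrm{out}(t)$ consist of the exit at that time and the colour of the steps between times $t$ and $\mathrm{end}(t)$.

*The strategy.* With each time $t$, Eve associates a finite summary play $\pi_t$ compatible with $\sigma$. It ends in the position at time $t$, with some claim $C(t)$. The play $\pi_0$ is empty.

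- If step $t$ is a choice, $\pi_{t+1}$ extends $\pi_t$ by the same choice. If the choice is Eve's, she follows $\sigma$.
- If step $t$ is a call, $\pi_{t+1}$ extends $\pi_t$ by the announcement of $\sigma$, after which Adam enters.
- If step $t$ is a return matching the call step $s$, then $\pi_{t+1}$ extends $\pi_s$ by the announcement of $\sigma$, after which Adam skips with $\mathrm{out}(s+1)$.

To justify the last case, suppose that $\pi_0,\dots,\pi_u$ are defined. We claim that

$$\mathrm{out}(t)\in C(t)\quad\text{whenever }\mathrm{end}(t)=u.\tag{3}$$

For $t=u$ this holds because $\sigma$ is winning. For $t<u$ we use downward induction. Let $t'=t+1$ if step $t$ is a choice, and let $t'$ be the time just after the matching return if it is a call. Then $\mathrm{end}(t')=u$, and $\pi_{t'}$ extends $\pi_t$ by a choice or skipping round of some colour $c$, with $\mathrm{out}(t)=c\vee\mathrm{out}(t')$. By the rules for these rounds, $\mathrm{out}(t')\in C(t')$ implies $\mathrm{out}(t)\in C(t)$.

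Since $C(0)=\emptyset$, (3) shows that no return is reached with an empty stack. Applied to time $s+1$, it shows that the skip above is legal. So the strategy is well defined. Fix a play compatible with it, which is necessarily infinite.

*The tree of times.* Make $t'$ a child of $t$ when $\pi_{t'}$ was defined by extending $\pi_t$. If step $t$ is a choice, its only child is $t+1$. If it is a call, it has the child $t+1$, and also the child $\mathrm{end}(t+1)+1$ if the call returns. If it is a return, it has no child. This is a binary tree, and the subtree at $t$ consists of the times from $t$ to $\mathrm{end}(t)$.

Along a path $0=t_0<t_1<\cdots$ in this tree, the round from $t_j$ to $t_{j+1}$ has the colour of the block of steps $B_j=[t_j,t_{j+1})$. By König's lemma there is an infinite path. It gives a summary play compatible with $\sigma$ whose colour sequence is a contraction of ours. Hence our play satisfies the parity condition.

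*The cost.* Fix an odd $\ell$ and a finite interval $I$ of steps with no level above $\ell$. *Mark* the times $t\in I$ for which step $t$ has level $\ell$. Call a time *critical* if it is marked, or if it has two children whose subtrees both contain marks.

Take the path $t_0<\dots<t_r$ from the root to a marked time. Every critical $t_j$ with $j<r$ is of one of two kinds.

(a) *The block $B_j$ contains a mark.* This covers marked times, and critical times at which the path skips a call. The blocks contained in $I$ are consecutive and have levels at most $\ell$. Since $\sigma$ is $n$-winning, at most $n$ of them contain a mark. All blocks precede $t_r\in I$, so at most one other block meets $I$. There are thus at most $n+1$ times of this kind.

(b) *The path enters a call at $t_j$, and the other subtree $J_j=(\mathrm{end}(t_{j+1}),\mathrm{end}(t_j)]$ contains a mark.* The values $\mathrm{end}(t_j)$ are at least $t_r$ and do not increase with $j$. So the indices with $\mathrm{end}(t_j)\in I$ form a final segment $i,\dots,r$, possibly empty. A time $t_j$ of kind (b) has $\mathrm{end}(t_{j+1})\in I$, so at most one such $j$ lies outside this segment.

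By (3), the outcomes $\mathrm{out}(t_i),\dots,\mathrm{out}(t_r)$ form a path of links in $\pi_{t_r}$. In an entering round, the link is given by $x=\mathrm{out}(t_{j+1})$ and $y=\mathrm{out}(\mathrm{end}(t_{j+1})+1)$, so its level is the largest level in $J_j\subseteq I$. The other links have level $0$. This trace has no level above $\ell$, and it has level $\ell$ at every time of kind (b) in the segment. Its cost is at most $n$, so there are at most $n+1$ times of this kind in total.

Every critical time lies on a path to a marked time. Hence every path contains at most $2n+3$ critical times. Under the ancestor relation, the critical times form a binary tree with at most $2n+3$ nodes on each branch. So fewer than $2^{2n+3}$ times are marked, as required. ∎

This completes the proof of Theorem 3.1.

## 4. Downward closures

Let $\mathsf{nd}$ be a distinguished binary letter. The language $\mathcal L(\mathcal G)$ consists of the finite trees without $\mathsf{nd}$ and $\bot$ obtained from $\mathsf{BT}(\mathcal G)$ by repeatedly replacing a subtree $\mathsf{nd}\,T_1\,T_2$ by $T_1$ or $T_2$. Below, finite trees contain neither of these two letters.

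The *embedding* $\sqsubseteq$ is the least relation such that $S\sqsubseteq a\,T_1\dots T_r$ if $S\sqsubseteq T_i$ for some $i$, and $a\,S_1\dots S_r\sqsubseteq a\,T_1\dots T_r$ if $S_i\sqsubseteq T_i$ for all $i$. By Kruskal's theorem [13], it is a well-quasi-order on finite trees. We write $L{\downarrow}$ for the downward closure of $L$.

**Theorem 4.1** ([1]). *Given a safe scheme $\mathcal G$, one can compute a finite tree automaton for $\mathcal L(\mathcal G){\downarrow}$.*

As in [20, 1], we enumerate candidates and test them. Our patterns are a variant of the expressions of Goubault-Larrecq and Schmitz [11], and the trees $P^{(n)}$ below correspond to the versatile trees of [1]. We test a pattern directly with a B-automaton, which avoids both closure under transductions and cost logic.

**Patterns.** A *pattern* has the form $a\,P_1\dots P_r$ or $C^*P$, where $P$ and the $P_i$ are patterns and $C$ is a context. A *context* is a hole $\square$, or a letter applied to patterns and at least one context. We write $C[R]$ for $C$ with $R$ in all its holes, not counting holes inside its subpatterns.

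We read a pattern as a regular tree grammar whose nonterminals are its subexpression occurrences. A star $C^*P$ either *iterates*, producing $C$, whose holes stand for the star again, or *leaves*, producing $P$. Let $L(P)$ be the set of finite trees derived from $P$. Let $P^{(n)}\in L(P)$ be the tree obtained when every star iterates exactly $n$ times before leaving, and define $C^{(n)}$ likewise.

Filling holes is monotone, and a tree embeds into any context filled with it. Induction on $P$ therefore gives two facts about a derivation of a tree $T$ from $P$.

- If stars always iterate at most $n$ times before leaving, then $T\sqsubseteq P^{(n)}$.
- If stars always iterate at least $n$ times before leaving, then $P^{(n)}\sqsubseteq T$.

**Lemma 4.2.** *Every downward-closed set of finite trees is a finite union of sets $L(P){\downarrow}$.*

*Proof.* By Kruskal's theorem the set is defined by finitely many forbidden embeddings, so it is regular. Take a nondeterministic top-down automaton for it in which every state accepts some tree. The languages of all states in one strongly connected component $S$ have the same downward closure $L_S$. We find patterns for $L_S$ by induction on components.

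In each transition $q\to a\,q_1\dots q_r$ with $q\in S$, replace the states of $S$ by holes and every other state by one of its patterns, in all possible ways. This gives patterns $P_1,\dots,P_k$, with $k\ge1$, and contexts $C_1,\dots,C_l$. If $l=0$, the $P_i$ suffice. Otherwise let $C=C_1[\cdots C_l\cdots]$ be the composition of the contexts. If $C$ has one hole, take the patterns $C^*P_i$. If it has several, take the single pattern $C^*P$, where $P$ is a power of $C$ with at least $k$ holes, filled with the $P_i$ so that each occurs.

The set $L_S$ contains each $L(P_i)$ and is closed under applying the $C_j$, so it contains the languages of the chosen patterns. Conversely, for all large $n$, a tree accepted from $S$ embeds into a composition of contexts $C_j^{(n)}$, of depth at most $n$, with trees $P_i^{(n)}$ at the bottom. If $C$ has one hole, there is just one bottom tree. Otherwise all bottom trees embed into $P^{(n)}$. Since $C_j^{(n)}[U]\sqsubseteq C^{(n)}[U]$ for every tree $U$, the composition embeds into $(C^*P_i)^{(n)}$ or $(C^*P)^{(n)}$, respectively. ∎

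**Lemma 4.3.** *For a safe scheme $\mathcal G$, one can decide (i) whether a given regular language meets $\mathcal L(\mathcal G){\downarrow}$, and (ii) whether a given pattern $P$ satisfies $L(P)\subseteq\mathcal L(\mathcal G){\downarrow}$.*

*Proof.* Take a regular grammar with productions of the forms $p\to p'$ and $p\to a\,p_1\dots p_r$, and add a nonterminal $\mathit{any}$ deriving all finite trees. Consider a game on pairs of a node of $\mathsf{BT}(\mathcal G)$ and a nonterminal $p$. Adam may apply a production $p\to p'$, and at $\mathsf{nd}$ he may move to a child. At a letter $a\notin\{\mathsf{nd},\bot\}$ he has two further options.

- He picks a production $p\to a\,p_1\dots p_r$. He wins if $r=0$. Otherwise Eve picks $i$, and the game continues from child $i$ with $p_i$.
- He picks a child. Eve continues either from that child with $p$, or from another child with $\mathit{any}$.

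Eve wins if Adam is stuck or the play is infinite. This is a reachability game, so it is determined. By König's lemma a winning strategy of Adam is a finite tree. It amounts to a derivation of a tree together with an embedding of that tree into a member of $\mathcal L(\mathcal G)$. The game is that of a B-automaton without counters, so Theorem 3.1 gives (i).

For (ii), use the grammar of $P$, and add one counter and one flag. When a star is reached other than through one of its holes, the counter is reset and the flag is raised. At each iteration with the flag raised, Eve either increments the counter or lowers the flag. Adam may leave the star only when the flag is lowered. One counter suffices, because a play that moves from a star into a subpattern never comes back to that star.

With bound $n$, Eve can keep the flag raised for $n$ iterations and no longer. So she wins with bound $n$ exactly when she wins the original game with Adam required to iterate each star at least $n+1$ times before leaving it. By the second fact above, this means $P^{(n+1)}\notin\mathcal L(\mathcal G){\downarrow}$. By the first fact, this holds for some $n$ exactly when $L(P)\not\subseteq\mathcal L(\mathcal G){\downarrow}$. Theorem 3.1 decides whether it does. ∎

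*Proof of Theorem 4.1.* Enumerate finite sets of patterns. For each set, the union $R$ of the languages $L(P){\downarrow}$ is effectively regular: add productions $p\to p_i$ for each production $p\to a\,p_1\dots p_r$. Test $\mathcal L(\mathcal G){\downarrow}\subseteq R$ by applying Lemma 4.3(i) to the complement of $R$, and test the converse inclusion by Lemma 4.3(ii). By Lemma 4.2, some set passes both tests. ∎

## 5. Conclusions

Model checking of safe schemes against B-automata needs little beyond the tools used for parity conditions: the announcements of pushdown games, links between them, and determinisation of automata on infinite words. Safety is used only in Section 3.2, where it ensures that an argument of positive order contains no ground parameter. Without it, a return may have to leave many pending calls at once, and our summaries do not describe such jumps. The proof therefore does not settle the question, raised in [1], of whether the two theorems hold for unsafe schemes.
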